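# The K-theoretic blowup equations by adding and removing boxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Nakajima–Yoshioka blowup formula for the K-theoretic Nekrasov partition function, in every rank and in its full range. We use a generating series $G_N$ of Young diagrams with $N$ marked addable boxes. The one-variable residue theorem evaluates $G_N$ for small $N$ and shows that it is periodic in $N$. For large $N$ it agrees term by term with the partition function of the blowup.

## 1. Statement and background

Fix $r\ge1$. Let $M(r,n)$ be the moduli space of rank $r$ torsion-free sheaves on $\mathbb P^2$ with $c_2=n$, framed along $\ell_\infty$. Let $\widehat{\mathbb P}^2$ be the blowup at the origin, with exceptional curve $C$. Let $\widehat M(r,k,n)$ be the framed moduli space on $\widehat{\mathbb P}^2$ with $c_1=kC$ and $\int\Delta=n$, where $\Delta=c_2-\frac{r-1}{2r}c_1^2$. Its universal sheaf $\mathcal E$ defines the class $\mu(C)=\Delta(\mathcal E)/[C]$.

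A torus with characters $t_1,t_2,e_1,\dots,e_r$ acts on the plane and on the framing. Writing $\chi$ for the equivariant Euler characteristic, put
$$
Z=\sum_n Q^n\chi\big(M(r,n),\mathcal O\big),\qquad 
\widehat Z_{k,d}=\sum_n Q^n\chi\big(\widehat M(r,k,n),\mathcal O(d\mu(C))\big).
$$
These are the series $Z^{\rm inst}$ and $\widehat Z^{\rm inst}_{k,d}$ of [2], with $Q=\mathfrak q\boldsymbol\beta^{2r}(t_1t_2)^{-r/2}$. As there, fractional exponents are allowed. The three parts of the main theorem [2, Theorem 2.4] combine into one formula.

**Theorem.** *Let $0\le k<r$ and $0\le d\le r$, and put $\theta=(t_1t_2)^dQ$. Then*
$$
\widehat Z_{k,d}=\sigma_{k,d}\;\theta^{\frac{k(r-k)}{2r}}\,Z,
\qquad
\sigma_{k,d}=\begin{cases}
1&\text{if } k=0\text{ or }d=0,\\
0&\text{if } k>0\text{ and }0<d<r,\\
(-1)^{k(r-k)}&\text{if } d=r.
\end{cases}
$$

### Previous proofs

I know two approaches in arbitrary rank, both due to Nakajima and Yoshioka.

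* The original proof [2] uses normality of the Uhlenbeck space, the Grauert–Riemenschneider and Kawamata–Viehweg vanishing theorems, and Grothendieck duality. It also needs $-\mu(C)$ to be relatively nef and big, which is proved using moduli of parabolic sheaves.
* The later approach [3] joins $M$ to $\widehat M$ through moduli spaces of perverse coherent sheaves and applies Mochizuki's master-space wall-crossing. It also treats more general insertions, such as Chern–Simons terms.

For the cohomological limit in rank two there is also a vertex-algebra proof [4]. This account and the references are from memory, since I could not search the literature.

### What is new

The new contribution is a direct proof that the two fixed-point sums are equal. Its tools are **the Cauchy–Binet formula, the residue theorem in one variable, and the pigeonhole principle**. It needs no vanishing theorem, positivity statement, auxiliary moduli space or wall-crossing formula, and it treats all $(k,d)$ together. Geometry enters only through the standard localization in §2, which is needed in any case to turn the theorem into equations for $Z$.

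The argument is motivated by [3]. Diagrams with marked corners, and their correspondence with pairs of diagrams, occur in the Betti number computations of Part II of that series. That paper also describes the wall-crossings by Grassmannians, a description later used for derived categories by Koseki [5], building on work of Jiang and Toda. Lemma 1 below is an identity of classical type, the fixed-point form of a Grassmannian flip and of Bott's theorem. No result from these sources is assumed.

## 2. The two fixed-point sums

### Notation

Write $t_i=\exp\varepsilon_i$ and $e_\alpha=\exp a_\alpha$. Scalar changes of framing act trivially on the moduli spaces and on $\mu(C)$, so we may assume $\sum a_\alpha=0$. Put
$$
x=t_1^{-1},\qquad y=t_2^{-1},\qquad W=e_1+\dots+e_r,
$$
$$
P=(1-x)(1-y),\qquad P_1=(1-x)(1-y/x),\qquad P_2=(1-x/y)(1-y).
$$
The coordinates at the origin of the plane have characters $(x,y)$. Those at the two fixed points $p_1,p_2\in C$ have characters $(x,y/x)$ and $(x/y,y)$.

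Let $*$ be the involution that inverts all monomials. For a finite integer combination $T=\sum n_w w$ of monomials $w\neq1$, put
$$
\langle T\rangle=\prod_w(1-w^{-1})^{-n_w},\qquad\text{so that}\quad \langle T+T'\rangle=\langle T\rangle\langle T'\rangle .
$$
We identify a finite set $X$ of monomials with its sum, and write $\Pi(X)$ for its product.

A *diagram* is a finite subset $Y\subset\mathbb Z_{\ge0}^2$ that is closed downwards in the componentwise order. The box $(i,j)$ lies in column $i$ and row $j$. We write $Y(u,v)=\sum_{(i,j)\in Y}u^iv^j$. A *tuple* is an $r$-tuple $Y=(Y_1,\dots,Y_r)$ of diagrams. In a tuple, the box $(i,j)$ of the $\alpha$-th component is identified with the monomial $e_\alpha x^iy^j$.

### Standard facts

We use the following, from [1, §§2–3] and [6].

1. The moduli spaces are smooth. The tangent space at $E$ is $\operatorname{Ext}^1(E,E(-\ell_\infty))$, and the other Ext groups of this pair vanish.
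2. The fixed points of $M$ are the sums $\bigoplus e_\alpha\mathcal I_\alpha$ of monomial ideals, indexed by tuples $Y$. The fixed points of $\widehat M$ are the sums $\bigoplus e_\alpha\mathcal I_\alpha\big((k_\alpha+\frac kr)C\big)$. Here $k_\alpha\in\mathbb Z-\frac kr$, $\sum k_\alpha=0$, and $\mathcal I_\alpha$ is given by monomial ideals with diagrams $Y^1_\alpha$ at $p_1$ and $Y^2_\alpha$ at $p_2$. Such a point has $n=\frac12|\vec k|^2+|Y^1|+|Y^2|$, where $|\vec k|^2=\sum k_\alpha^2$.
3. The localization formula $\chi(L)=\sum_pL_p\langle T_p\rangle$ holds, where $p$ runs over the fixed points and $T_p$ is the tangent character. Since the fixed points are isolated, $T_p$ has no constant term.

### The weights

We recall the short computation of the weights. By localization on the surface, $\chi(E,E(-\ell_\infty))$ is a sum over the fixed points of the surface. A point outside $\ell_\infty$ with coordinate characters $(u,v)$ contributes $S^*S/((1-u)(1-v))$, where $S$ is the character of the derived fibre of $E$. The points on $\ell_\infty$ contribute $-W^*W/P$ in total. Indeed, they contribute the same as for $E=W\otimes\mathcal O_{\mathbb P^2}$, where the whole sum is zero. Hence
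$$
Z=\sum_YQ^{|Y|}\langle T_Y\rangle,\qquad T_Y=\frac{W^*W-S_Y^*S_Y}{P},\qquad S_Y=W-PY. \tag{1}
$$

On the blowup, the derived fibres at $p_1,p_2$ are $x^{-k/r}S_1$ and $y^{-k/r}S_2$, where
$$
S_1=\sum_\alpha e_\alpha x^{-k_\alpha}\big(1-P_1Y^1_\alpha(x,y/x)\big),\qquad
S_2=\sum_\alpha e_\alpha y^{-k_\alpha}\big(1-P_2Y^2_\alpha(x/y,y)\big).
$$
So the tangent character is
$$
\widehat T=\frac{W^*W}{P}-\frac{S_1^*S_1}{P_1}-\frac{S_2^*S_2}{P_2}. \tag{2}
$$
Expanding $S_1$ to second order gives $\Delta|_{p_1}=\varepsilon_1(\varepsilon_2-\varepsilon_1)|Y^1|-\frac12\sum(a_\alpha+k_\alpha\varepsilon_1)^2$, and symmetrically at $p_2$. Thus $\mu(C)$ has weight
$$
\frac{\Delta|_{p_1}-\Delta|_{p_2}}{\varepsilon_2-\varepsilon_1}
=\varepsilon_1|Y^1|+\varepsilon_2|Y^2|+\sum k_\alpha a_\alpha+\tfrac12|\vec k|^2(\varepsilon_1+\varepsilon_2).
$$
Therefore
$$
\widehat Z_{k,d}=\sum_{\vec k,Y^1,Y^2}\theta^{|\vec k|^2/2}\,(t_1^dQ)^{|Y^1|}(t_2^dQ)^{|Y^2|}\Big(\prod_\alpha e_\alpha^{dk_\alpha}\Big)\langle\widehat T\rangle . \tag{3}
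$$

The rest of the proof concerns only the explicit series (1) and (3). Fix $d$ with $0\le d\le r$.

## 3. An identity for two finite sets

Write $R(X,X')=\prod_{u\in X,\,v\in X'}(1-u/v)$. Let $A,B$ be finite sets of nonzero elements of a field of characteristic zero, such that
$$
A\cap B=\emptyset,\qquad |A|=|B|+r,\qquad \Pi(A)=\Pi(B). \tag{4}
$$
Define
$$
\Phi_N=\sum_{\substack{I\subset A\\|I|=N}}\Pi(I)^{-d}\frac{R(B,I)}{R(A\setminus I,I)},\qquad
\Psi_N=\sum_{\substack{J\subset B\\|J|=N}}\Pi(J)^{-d}\frac{R(J,A)}{R(J,B\setminus J)}.
$$

**Lemma 1.**

(a) *$\Phi_{N+r}=\Psi_N$ for all $N\ge0$.*

(b) *$\Phi_N=\sigma_{N,d}$ for $0\le N<r$.*

*Proof.* For a finite set $X$ of nonzero elements with weights $w_u$, the Cauchy–Binet and Vandermonde formulas give
$$
\det\Big(\sum_{u\in X}w_uu^{i-j}\Big)_{i,j=1}^p=\sum_{\substack{K\subset X\\|K|=p}}\ \prod_{u\in K}w_u\prod_{\substack{u,v\in K\\u\ne v}}(1-u/v). \tag{5}
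$$

(a) If $N>|B|$, both sums are empty. Otherwise put $p=|B|-N$ and $\gamma=R(B,A)\Pi(A)^{-d}$. Passing to the complements of $I$ and $J$ gives
$$
\Phi_{N+r}=\gamma\sum_{\substack{K\subset A\\|K|=p}}\frac{\Pi(K)^d}{R(B,K)R(K,A\setminus K)},\qquad
\Psi_N=\gamma\sum_{\substack{K\subset B\\|K|=p}}\frac{\Pi(K)^d}{R(B\setminus K,K)R(K,A)}.
$$
Consider the form
$$
\omega=\frac{z^d}{R(B,z)R(z,A)}\,\frac{dz}{z}.
$$
Its residues at $u\in A$ and $v\in B$ satisfy
$$
-\operatorname{Res}_u\omega=\frac{u^d}{R(B,u)R(u,A\setminus u)},\qquad
\operatorname{Res}_v\omega=\frac{v^d}{R(B\setminus v,v)R(v,A)}.
$$
Using these as the weights in (5), we get
$$
\Phi_{N+r}=\gamma\det\Big(-\sum_{u\in A}\operatorname{Res}_u z^{i-j}\omega\Big)_{i,j=1}^p,\qquad
\Psi_N=\gamma\det\Big(\sum_{v\in B}\operatorname{Res}_v z^{i-j}\omega\Big)_{i,j=1}^p.
$$
The form $z^l\omega$ is $O(z^{l+d+|B|})\,dz/z$ at $0$ and $O(z^{l+d-|A|})\,dz/z$ at $\infty$. Since $0\le d\le r$, it is regular at both points whenever $|l|<|B|$. As $|i-j|<p\le|B|$, the residue theorem shows that the two matrices are equal.

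(b) The case $N=0$ is trivial, so let $0<N<r$. By (5), $\Phi_N=\det(h_{i-j-d})_{i,j=1}^N$, where
$$
h_l=\sum_{u\in A}u^l\frac{R(B,u)}{R(A\setminus u,u)}=\sum_{u\in A}\operatorname{Res}_u\ z^l\,\frac{R(B,z)}{R(A,z)}\frac{dz}z .
$$
The ratio $R(B,z)/R(A,z)$ equals $1$ at $\infty$, and by (4) its leading term at $0$ is $(-z)^r$. The residue theorem gives
$$
h_0=1,\qquad h_l=0\quad(-r<l<0),\qquad h_{-r}=(-1)^{r-1}.
$$
If $d=0$, the matrix is triangular with determinant $1$. If $d=r$, it is triangular with determinant $(-1)^{N(r-1)}=(-1)^{N(r-N)}$. If $0<d<r$, the entries with $i\le d$ and $j\le r-d$ vanish. The side lengths of this zero block add up to $\min(d,N)+\min(r-d,N)>N$, so the determinant is zero. ∎

## 4. Marked diagrams and periodicity

A box is *addable* to a diagram if it is minimal in the complement. It is *removable* if it is maximal in the diagram. For a tuple $Y$, put
$$
A_Y=\{\text{addable boxes}\},\qquad B_Y=xy\cdot\{\text{removable boxes}\}.
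$$
A single diagram with row lengths $\rho_0\ge\rho_1\ge\cdots$ satisfies
$$
1-P\,Y(x,y)=x^{\rho_0}+\sum_{j\ge1}(x^{\rho_j}-x^{\rho_{j-1}})y^j .
$$
Reading off the nonzero terms shows, for a tuple, that $A_Y$ and $B_Y$ are disjoint, that $|A_Y|=|B_Y|+r$, and that
$$
S_Y=A_Y-B_Y .
$$
Moreover $\Pi(A_Y)/\Pi(B_Y)=\prod e_\alpha=1$. This is because each box $w$ contributes $xw+yw-w-xyw$ to $S_Y=W-PY$, and $(xw)(yw)=w(xyw)$. So $(A_Y,B_Y)$ satisfies (4). Write $\Phi_N(Y)$ and $\Psi_N(Y)$ for the corresponding sums.

A *marked tuple* is a pair $(Y,I)$ with $I\subset A_Y$. The elements of $I$ are its *marks*. Put
$$
Y'=Y\sqcup I,\qquad J=xyI.
$$
The marks are removable boxes of $Y'$. Conversely, any set of removable boxes becomes a set of addable boxes once it is removed. Hence $(Y,I)\mapsto(Y',J)$ is a bijection onto the pairs with $J\subset B_{Y'}$.

Define
$$
T_{Y,I}=\frac{W^*W-S_Y^*S_{Y'}}{P}-I^*I. \tag{6}
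$$
We have $S_{Y'}=S_Y-PI$. Since $P^*=P/(xy)$, we also have $S_Y^*=S_{Y'}^*+PJ^*$. Substituting each of these in (6) gives
$$
T_{Y,I}=T_Y+(A_Y-I-B_Y)^*I=T_{Y'}+J^*(B_{Y'}-J-A_{Y'}).
$$
In particular, $T_{Y,I}$ is a Laurent polynomial without constant term, and
$$
\langle T_{Y,I}\rangle=\langle T_Y\rangle\frac{R(B_Y,I)}{R(A_Y\setminus I,I)}
=\langle T_{Y'}\rangle\frac{R(J,A_{Y'})}{R(J,B_{Y'}\setminus J)}. \tag{7}
$$

For $N\ge0$ put
$$
G_N=\theta^{c(N)}\sum_{(Y,I):\,|I|=N}Q^{|Y|}\,\Pi(I)^{-d}\,\langle T_{Y,I}\rangle,\qquad c(N)=\frac{N(r-N)}{2r}.
$$

**Proposition 2.** *We have $G_N=\sigma_{N,d}\,\theta^{c(N)}Z$ for $0\le N<r$, and $G_{N+r}=G_N$ for all $N\ge0$.*

*Proof.* Group the terms of $G_N$ first according to $Y$, and then according to $Y'$. Using (7) and $Q^{|Y|}\Pi(I)^{-d}=\theta^{-N}Q^{|Y'|}\Pi(J)^{-d}$, we get
$$
G_N=\theta^{c(N)}\sum_YQ^{|Y|}\langle T_Y\rangle\,\Phi_N(Y)
=\theta^{c(N)-N}\sum_{Y'}Q^{|Y'|}\langle T_{Y'}\rangle\,\Psi_N(Y').
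$$
The first expression and Lemma 1(b) give the first claim. Since $c(N)-N=c(N+r)$, Lemma 1(a) turns the second expression for $G_N$ into the first expression for $G_{N+r}$. ∎

## 5. Many marks

A diagram with many marks and nearly minimal size is a staircase with a small diagram attached at each end. The two small diagrams will be those at $p_1$ and $p_2$.

For $m\ge0$, let $\delta_m=\{(i,j):i+j<m\}$ be the staircase, which has $\binom{m+1}2$ boxes. As a polynomial in $x,y$,
$$
\delta_m=\frac1P-\frac{x^m}{P_1}-\frac{y^m}{P_2}. \tag{8}
$$
Indeed, both sides vanish for $m=0$, and both increase by $(x^{m+1}-y^{m+1})/(x-y)$ when $m$ increases by one.

**Lemma 3.** *Let $m\ge0$. A single diagram $Y$ with a set $I$ of $m+1$ addable boxes has $\binom{m+1}2+g$ boxes for some $g\ge0$. For each $g\le m$, such pairs $(Y,I)$ correspond bijectively to pairs of diagrams $(Y^1,Y^2)$ with $|Y^1|+|Y^2|=g$. Under this bijection,*
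$$
\begin{aligned}
Y&=\delta_m+x^mY^1(x,y/x)+y^mY^2(x/y,y),\\
Y'=Y\sqcup I&=\delta_{m+1}+x^{m+1}Y^1(x,y/x)+y^{m+1}Y^2(x/y,y),\\
\Pi(I)&=(xy)^{\binom{m+1}2}x^{|Y^1|}y^{|Y^2|}.
\end{aligned} \tag{9}
$$

*Proof.* The marks are pairwise incomparable. Number them $0,\dots,m$ by increasing row, and hence by decreasing column. Mark number $j$ is then at least $(m-j,j)$ componentwise, so $Y'\supset\delta_{m+1}$. The marks are maximal in $Y'$, so none lies in $\delta_m$. Thus $Y\supset\delta_m$, and $g=|Y\setminus\delta_m|\ge0$.

Suppose $g\le m$. Then one of the $m+1$ boxes $(m-s,s)$ is not in $Y$, and so is a mark. Since this box is maximal in $Y'$, every other box of $Y'$ lies in one of the $s$ rows below it or one of the $m-s$ columns to its left. These $m$ lines contain the other $m$ marks, and each line contains at most one. So each contains exactly one, as its last box in $Y'$.

It follows that rows $0,\dots,s$ of $Y$ have strictly decreasing lengths, ending with $m-s$. Write these lengths as $m-j+\lambda_j$, where $\lambda_0\ge\dots\ge\lambda_s=0$. Likewise, columns $0,\dots,m-s$ have heights $m-i+\nu_i$, where $\nu_0\ge\dots\ge\nu_{m-s}=0$. Extend both sequences by zeros. The marks, in order, are
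$$
(m-j+\lambda_j,\ \ j+\nu_{m-j}),\qquad 0\le j\le m. \tag{10}
$$
In particular, $\lambda$ and $\nu$ do not depend on the choice of $s$. Let $Y^1$ have row lengths $\lambda_j$, and let $Y^2$ have column heights $\nu_i$. The rows $j<s$ meet the columns $i<m-s$ only inside $\delta_m$, so (9) follows.

Conversely, suppose $|Y^1|+|Y^2|\le m$. Choose $s$ with $\lambda_s=\nu_{m-s}=0$, for example $s=|Y^1|$. Lengthen the rows $j<s$ of $\delta_m$ by $\lambda_j$, and its columns $i<m-s$ by $\nu_i$. The result is a diagram to which the boxes (10) are addable. This construction is inverse to the previous one. ∎

**Proposition 4.** *Let $D\ge0$. If $N\equiv-k\pmod r$ and $N/r>D+\sqrt{2D}$, then $G_N$ and $\widehat Z_{k,d}$ agree in all $Q$-degrees at most $D$.*

*Proof.* We match the terms of $G_N$ with those of (3).

*Indices.* Let $(Y,I)$ have $N_\alpha$ marks in its $\alpha$-th component. Put
$$
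k_\alpha=\frac Nr-N_\alpha,\qquad g_\alpha=|Y_\alpha|-\binom{N_\alpha}2 .
$$
Then $k_\alpha\in\mathbb Z-\frac kr$ and $\sum k_\alpha=0$. Also $g_\alpha\ge0$, by Lemma 3 if $N_\alpha>0$ and trivially otherwise. Expanding the squares gives
$$
c(N)+\sum_\alpha\binom{N_\alpha}2=\tfrac12|\vec k|^2. \tag{11}
$$
So the term of $(Y,I)$ has $Q$-degree $\frac12|\vec k|^2+\sum g_\alpha$.

If this degree is at most $D$, then $N_\alpha\ge N/r-\sqrt{2D}>D\ge g_\alpha$. Lemma 3 therefore applies to every component, with $m=N_\alpha-1$, and produces a triple $(\vec k,Y^1,Y^2)$ of the same degree. Conversely, for a triple in (3) of degree at most $D$, the integers $N_\alpha=N/r-k_\alpha$ exceed $D$, so Lemma 3 applies in reverse. This gives a bijection between the terms of degree at most $D$.

*Monomial factors.* We have $\prod e_\alpha^{-N_\alpha}=\prod e_\alpha^{k_\alpha}$. Hence (9) and (11) give
$$
\theta^{c(N)}Q^{|Y|}\Pi(I)^{-d}=\theta^{|\vec k|^2/2}(t_1^dQ)^{|Y^1|}(t_2^dQ)^{|Y^2|}\prod_\alpha e_\alpha^{dk_\alpha},
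$$
which is the factor in (3).

*Tangent characters.* Put $U_1=x^{N/r-1}S_1/P_1$ and $U_2=y^{N/r-1}S_2/P_2$. By (8) and (9),
$$
S_Y/P=U_1+U_2,\qquad S_{Y'}/P=xU_1+yU_2 .
$$
Subtracting gives $I=(1-x)U_1+(1-y)U_2$. Now expand
$$
S_Y^*S_{Y'}/P+I^*I=P^*(U_1+U_2)^*(xU_1+yU_2)+I^*I .
$$
The coefficients of $U_1^*U_2$ and $U_1^*U_1$ are, respectively,
$$
yP^*+(1-x^{-1})(1-y)=0,\qquad xP^*+(1-x^{-1})(1-x)=P_1^*.
$$
By symmetry, those of $U_2^*U_1$ and $U_2^*U_2$ are $0$ and $P_2^*$. The expression therefore equals $S_1^*S_1/P_1+S_2^*S_2/P_2$. Comparing (6) with (2) gives $T_{Y,I}=\widehat T$. ∎

**Proof of the Theorem.** Let $N_0=0$ if $k=0$, and $N_0=r-k$ otherwise. By Proposition 2, for every $j\ge0$,
$$
G_{N_0+jr}=G_{N_0}=\sigma_{N_0,d}\,\theta^{c(N_0)}Z=\sigma_{k,d}\,\theta^{\frac{k(r-k)}{2r}}Z .
$$
By Proposition 4, the left side agrees with $\widehat Z_{k,d}$ up to any prescribed degree once $j$ is large. ∎

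## 6. The functional equations

For completeness, we recover the usual form of the blowup equations. Define $\delta_m$ by (8) for $m<0$ as well. The same telescoping gives $\delta_m=\sum_{i,j\ge0,\ i+j\le-m-2}x^{-i-1}y^{-j-1}$ in that case.

At $Y^1=Y^2=\emptyset$, the character (2) equals $L_{\vec k}=\sum_{\alpha,\beta}e_\beta e_\alpha^{-1}\delta_{k_\alpha-k_\beta}$. In general, $\widehat T-L_{\vec k}$ is the sum of two characters of the form (1), one for each chart. So the Theorem and (3) give
$$
\sigma_{k,d}\,\theta^{\frac{k(r-k)}{2r}}Z(t_1,t_2,e_\alpha;Q)
=\sum_{\vec k}\theta^{|\vec k|^2/2}\Big(\prod_\alpha e_\alpha^{dk_\alpha}\Big)\langle L_{\vec k}\rangle\,
Z\big(t_1,\tfrac{t_2}{t_1},e_\alpha t_1^{k_\alpha};t_1^dQ\big)\,
Z\big(\tfrac{t_1}{t_2},t_2,e_\alpha t_2^{k_\alpha};t_2^dQ\big).
$$
Here $\langle L_{\vec k}\rangle^{-1}$ is the product $\prod_{\vec\alpha}l^{\vec k}_{\vec\alpha}$ of [2].

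As observed in [2], for $r\ge2$ these equations determine $Z=\sum Z_nQ^n$ from $Z_0=1$. For $k=0$ and $n\geq1$ they express
$$
Z_n(t_1,t_2)-t_1^{dn}Z_n(t_1,t_2/t_1)-t_2^{dn}Z_n(t_1/t_2,t_2)
$$
in terms of $Z_0,\dots,Z_{n-1}$. The cases $d=0,1,2$ then form an invertible Vandermonde system.

The applications in [2, §§4–5] are deduced there from these equations and carry over unchanged. The vanishing of the individual higher direct images, an intermediate step in [2], is neither used nor reproved here.
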